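\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\CV{{\mathcal V}}
\def\CK{{\mathcal K}}
\def\CL{{\mathcal L}}
\def\CF{{\mathcal F}}
\def\ha{{\hat a}}
\def\eps{{\varepsilon}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Localization of kernels via commutators]
{Sub-exponential localization of kernels induced by orthogonal expansions
via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ivanov, Petrushev and Xu on the
sub-exponential localization of Jacobi kernels. It combines Taylor's formula
with the vanishing of iterated commutators of a differential operator, and it
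needs no product formula, heat kernel or wave equation. The same argument
applies on the sphere, simplex and ball, and to Hermite and Laguerre functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Smooth truncation of a classical orthogonal expansion produces kernels that
are concentrated near the diagonal. Ivanov, Petrushev and Xu \cite{IPX} showed
that, when the derivatives of the cutoff function grow slowly, the decay away
from the diagonal is exponential up to logarithmic factors. Their central
result concerns Jacobi polynomials. The purpose of this note is to prove it by
an elementary argument that takes place in a finite dimensional space of
polynomials.

\subsection{Kernels and cutoff functions}

Let $\CV_0,\CV_1,\dots$ be mutually orthogonal finite dimensional subspaces of
$L^2(E,\mu)$, and let $P_j(x,y)$ be the reproducing kernel of $\CV_j$. We study
\begin{equation}\label{def-Ln}
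L_n(x,y):=\sum_{j\ge0}\ha\Big(\frac jn\Big)P_j(x,y),\qquad n\ge1.
\end{equation}

\begin{definition}
We call $\ha\in C^\infty[0,\infty)$ admissible if $\supp\ha\subset[0,2]$ and
$\ha$ is constant on $[0,1/2]$. As in \cite{IPX}, it is of type $(a)$ if
$\ha=1$ on $[0,1]$, of type $(b)$ if $\ha=0$ on $[0,1/2]$, and of type $(c)$
if it is of type $(b)$ and $|\ha(t)|^2+|\ha(t/2)|^2=1$ on $[1,2]$.
\end{definition}

For the Jacobi weight $(1-x)^\alpha(1+x)^\beta$ on $[-1,1]$ put
\[
w_{\alpha,\beta}(n;x):=(1-x+n^{-2})^{\alpha+1/2}(1+x+n^{-2})^{\beta+1/2},
\quad \rho(x,y):=|\arccos x-\arccos y|.
\]
Let $0<\eps\le1$, and suppose that with a fixed absolute constant $\tilde c>1$
\begin{equation}\label{ipx-cond}
\|\ha^{(k)}\|_\infty\le\tilde c\,(\tilde c/\eps)^kk^k
\big(\max\{1,\ln k\}\big)^{k(1+\eps)},\qquad k\ge1.
\end{equation}
Then \cite[Theorem 4.1]{IPX} states that for $\alpha,\beta\ge-1/2$
\begin{equation}\label{ipx-est}
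|L_n(x,y)|\le\frac{cn}{\sqrt{w_{\alpha,\beta}(n;x)w_{\alpha,\beta}(n;y)}}
\exp\Big\{-\frac{c'\eps\, n\rho(x,y)}{[\ln(e+n\rho(x,y))]^{1+\eps}}\Big\},
\end{equation}
where $c'>0$ is absolute and $c=c(\alpha,\beta,\eps)$. It also states that, for
suitable $\ha$, the power of the logarithm can be replaced by
$\CL_{\ell,\eps}(n\rho(x,y))$, where
\begin{equation}\label{logs}
\CL_{\ell,\eps}:=l_1\cdots l_\ell\cdot l_{\ell+1}^{1+\eps},\qquad
l_i(t):=\underbrace{\ln\cdots\ln}_{i}\big(\underbrace{\exp\cdots\exp}_{i}1+t\big).
\end{equation}

To handle all these rates together we follow \cite{IPX2} and assume that
\begin{equation}\label{cond-A}
\|\ha^{(k)}\|_\infty\le\gamma\,k!\,A(k)^k,\qquad k\ge0,
\end{equation}
where $\gamma>0$ and $A:[0,\infty)\to[1,\infty)$ is nondecreasing. Every
admissible function satisfies \eqref{cond-A} for some $\gamma$ and $A$.

\subsection{Earlier proofs}

The proof in \cite{IPX} extends the methods of \cite{BD,PX1}. It begins with
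the endpoint $y=1$, where one sums by parts $k$ times, controls all derivatives
of the resulting coefficients by induction, and applies the bound of
\cite{EMN}, which is explicit in the growing Jacobi parameter. Koornwinder's
product formula \cite{Koon} and estimates of the integrals it produces then
give the general case, the limiting values of $\alpha,\beta$ being treated
separately. Hermite and Laguerre functions require their own arguments.
Reduction to one variable by a product or addition formula remains the
standard approach; see \cite{X24,X26}.

A second approach rests on the finite speed of propagation for the wave
equation \cite{CGT,FM}. Kerkyacharian and Petrushev \cite{KP} use it to obtain
sub-exponential localization from Gaussian bounds on the heat kernel. Such
bounds hold for all $\alpha,\beta>-1$, and on the ball and simplex
\cite{CKP,KPX}. In this approach one has to establish finite speed, split the
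Fourier transform of the multiplier, and estimate a remainder whose spectrum
is unbounded.

\subsection{Localization via commutators}

We argue as follows. Choose a polynomial $q$ of degree $m\sim1/\rho(x,y)$ with
$|q|\le1$ and $|q(x)-q(y)|\ge1/2$. Then $(q(x)-q(y))^{2k-1}L_n(x,y)$ is the
kernel of the $(2k-1)$-fold commutator of $q$ with the operator whose kernel
is $L_n$. This commutator moves degrees by less than $2km$, so it can be
estimated separately on blocks of $2km$ consecutive degrees. It is also
unchanged when we subtract from the operator a polynomial of degree $<k$ in
the Jacobi differential operator. On each block we subtract the Taylor
polynomial, and what is left has size $(ckA(k)m/n)^k$.

Several ingredients have precedents. Commutators with coordinate functions are
used for Hermite expansions in \cite[Lemma 3.2.3]{Th} and \cite{PX3}, where
they are computed explicitly. Deducing off-diagonal decay from polynomial
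approximation is the idea of Demko, Moss and Smith \cite{DMS} for band
matrices. Measuring distance by the degree of a separating polynomial is due
to Dubiner \cite{Du}. We have not found their present combination in the
literature.

The paper is arranged as follows. Section~\ref{sec:cutoff} contains two facts
about cutoff functions, and \S\ref{sec:comm} the commutator estimate. The
theorem on Jacobi kernels is deduced in \S\ref{sec:Jacobi}, using only the
differential equation and the textbook bound for a single Jacobi polynomial.
Sections~\ref{sec:sphere}--\ref{sec:HL} are not needed for it. They show that
the kernel estimates of \cite{IPX} in the other five settings follow as well.
Since a needlet is a constant multiple of a kernel $L_n(\xi,\cdot)$, the
passage to frames is the same as in \cite{IPX} and is not repeated.

All functions are real valued; a complex $\ha$ can be split into its real and
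imaginary parts. We write $c'$ for positive absolute constants and $c$ for
constants independent of $n,x,y$. Both may change from line to line, and
$a\sim b$ means $a/c\le b\le ca$. The norm and inner product of $L^2(E,\mu)$
are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

\section{Cutoff functions with small derivatives}\label{sec:cutoff}

The first result only serves to show that suitable cutoff functions exist. It
is essentially contained in \cite{IPX,IPX2}, and we include the proof for
completeness. Both proofs in this section bound the derivatives of a
composition by applying Cauchy's inequality to a Taylor polynomial, a device
which \cite{IPX} takes from \cite{DzH}.

\begin{theorem}\label{thm:cutoff}
If $\sum_{j\ge1}1/(jA(j))<\infty$, then there are admissible functions
$0\le\ha\le1$ of each of the types $(a)$, $(b)$, $(c)$ that satisfy
\eqref{cond-A} with $\gamma$ depending only on $A$.
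\end{theorem}

\begin{proof}
Let $b_j:=\min\{\eta,4/(jA(j))\}$, with $\eta>0$ so small that
$\sum_{j\ge1}b_j\le1/2$. The infinite convolution $h$ of the uniform densities
on $[0,2b_j]$ is a $C^\infty$ probability density supported in $[0,1]$, and
$\|h^{(k-1)}\|_\infty\le(b_1\cdots b_k)^{-1}$ \cite[Theorem 1.3.5]{H}. Hence
$g(t):=\int_{t-1}^\infty h$ is of type $(a)$. Since $b_j=4/(jA(j))$ for all
large $j$, we have $\|g^{(k)}\|_\infty\le\gamma_0k!(A(k)/4)^k$ for $k\ge0$, with
some $\gamma_0=\gamma_0(A)$.

Put $u(t):=g(t)-g(2t)$ and $\ha:=\sin(\pi u/2)$. Then $u$ is supported in
$[1/2,2]$ and $u(t)+u(t/2)=1$ on $[1,2]$, so $\ha$ is of types $(b)$ and $(c)$.
Let $u_k$ be the Taylor polynomial of $u$ of degree $k$ at a point $t_0$. As
$\|u^{(i)}\|_\infty\le2\gamma_0i!(A(i)/2)^i$, we have $|u_k|\le4\gamma_0$ on the
complex disc $|z-t_0|\le1/A(k)$. The functions $\ha$ and $\sin(\pi u_k/2)$ have
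the same $k$th derivative at $t_0$, so Cauchy's inequality gives
$|\ha^{(k)}(t_0)|\le e^{2\pi\gamma_0}k!A(k)^k$.
\end{proof}

Next we write $\ha(j/n)$ as a function of the eigenvalue $(j+\tau)^2$.

\begin{lemma}\label{lem:F}
Let $\ha$ be admissible and satisfy \eqref{cond-A}, and let $\tau\in\RR$,
$n\ge4|\tau|$. There is $F\in C^\infty[0,\infty)$ such that
$F((j+\tau)^2/n^2)=\ha(j/n)$ for all $j\ge0$ and
\begin{equation}\label{est-F}
\|F^{(k)}\|_\infty\le2\gamma\,k!\,(32A(k))^k,\qquad k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\ha$ by $\ha(0)$ to the negative axis and put
$F(v):=\ha(\sqrt v-\tau/n)$. Then $F=\ha(0)$ on $[0,1/16]$. The required identity
is clear if $j+\tau\ge0$, and otherwise both sides equal $\ha(0)$.

Fix $v_0\ge1/16$, and let $a_k$ be the Taylor polynomial of $\ha$ of degree $k$
at $\sqrt{v_0}-\tau/n$. The disc $|v-v_0|\le1/(32A(k))$ lies in the right
half-plane, and on it $|\sqrt v-\sqrt{v_0}|\le4|v-v_0|\le1/(8A(k))$. Thus
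$a_k(\sqrt v-\tau/n)$ is analytic and bounded by $2\gamma$ there. Its $k$th
derivative at $v_0$ is $F^{(k)}(v_0)$, and Cauchy's inequality gives
\eqref{est-F}.
\end{proof}

\section{The commutator estimate}\label{sec:comm}

Let $E$ be an interval, a domain in $\RR^d$ together with its boundary, or a
sphere. Let $\mu$ have a positive density, and let the spaces $\CV_j$ consist
of smooth functions. Set
\[
\Pi_N:=\bigoplus_{j\le N}\CV_j,\qquad
K_N(x):=\sum_{j\le N}P_j(x,x)=\sup\{f(x)^2:f\in\Pi_N,\ \|f\|\le1\}.
\]
By the Cauchy--Schwarz inequality, for any numbers $b_j$,
\begin{equation}\label{trivial}
\Big|\sum_{j\le N}b_jP_j(x,y)\Big|\le\max_{j\le N}|b_j|\,\sqrt{K_N(x)K_N(y)}.
\end{equation}
We fix $n$ and make two assumptions.
\begin{itemize}
\item[(I)] A second order linear differential operator $\Lambda$, with
coefficients smooth inside $E$, acts on each $\CV_j$ as multiplication by
$\lambda_j$. Either $\lambda_j=(j+\tau)^2$ for a fixed $\tau\in\RR$, or
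$\lambda_j=j$, in which case we put $\tau:=0$.
\item[(II)] A smooth function $s$ on $E$ satisfies $s\,\Pi_j\subset\Pi_{j+1}$
for all $j$, and $|\langle sf,f\rangle|\le\|f\|^2$ for $f\in\Pi_{4n}$.
\end{itemize}
The inequality in (II) is automatic if $|s|\le1$. For Jacobi polynomials
$s(x)=x$.

\begin{theorem}\label{thm:comm}
Assume {\rm(I)} and {\rm(II)}, and let $\ha$ be admissible and satisfy
\eqref{cond-A}. If $s(x),s(y)\in[-1,1]$ and
$0\le\delta\le|\arccos s(x)-\arccos s(y)|$, then
\begin{equation}\label{main}
|L_n(x,y)|\le c\gamma\sqrt{K_{3n}(x)K_{3n}(y)}\,
\exp\Big\{-\frac{c'n\delta}{A(n\delta)}\Big\},
\end{equation}
where $c'>0$ is absolute and $c$ depends only on $\tau$. For each $k\ge1$ the
exponential factor can be replaced by $(1+n\delta)^{-k}$, with $c$ depending
also on $k$ and $A(k)$.
\end{theorem}

\begin{proof}
Write $t:=n\delta$ and $\CK:=\sqrt{K_{3n}(x)K_{3n}(y)}$. By \eqref{trivial},
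$|L_n(x,y)|\le\gamma\CK$. This settles the case $t\le4\pi|\tau|$, so we may
assume $t>0$ and $n\ge4|\tau|$. We shall prove that
\begin{equation}\label{key}
|L_n(x,y)|\le\gamma\CK\Big(\frac{c_0\,kA(k)}{t}\Big)^k,
\qquad k\ge1,\quad c_0:=2\cdot10^5.
\end{equation}
Together with the bound $\gamma\CK$ this gives the last assertion. To get
\eqref{main}, take $k:=\lfloor t/(ec_0A(t))\rfloor$. Then $A(k)\le A(t)$, so
$|L_n(x,y)|\le\gamma\CK e^{-k}$, which also holds if $k=0$.

In proving \eqref{key} we may assume $t\ge6\pi k$, since otherwise its right
side exceeds $\gamma\CK$. Put
\[
m:=\lceil2\pi/\delta\rceil\le3\pi/\delta,\qquad r:=2k-1,\qquad M:=2km.
\]
Then $rm\le M$ and $M/n\le6\pi k/t\le1$.

\smallskip\noindent
\emph{Step 1: A polynomial that separates $x$ from $y$.}
Let $\theta:=\arccos s(x)$ and $\phi:=\arccos s(y)$. The Fej\'er kernel
$\Phi(u):=\big(\frac{\sin(mu/2)}{m\sin(u/2)}\big)^2$ satisfies
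$0\le\Phi\le1=\Phi(0)$, and $\Phi(u)\le(\pi/(m\delta))^2\le1/4$ for
$\delta\le|u|\le2\pi-\delta$. This range contains $\theta\pm\phi$. Hence
\[
p(\cos u):=\Phi(u-\phi)+\Phi(u+\phi)-1
\]
defines a polynomial $p$ of degree $<m$ with $|p|\le1$ on $[-1,1]$,
$p(\cos\phi)\ge0$ and $p(\cos\theta)\le-1/2$. For $q:=p\circ s$ we therefore have
\begin{equation}\label{sep}
|q(x)-q(y)|\ge1/2.
\end{equation}
Multiplication by $q$ is symmetric and maps $\Pi_j$ into $\Pi_{j+m}$ for
every $j$. Consequently
\begin{equation}\label{band}
q\,\CV_j\subset\bigoplus_{|i-j|\le m}\CV_i .
\end{equation}
Moreover,
\begin{equation}\label{contr}
\|q^if\|\le\|f\|\qquad\text{if $f\in\Pi_N$ and $N+im\le4n$.}
\end{equation}
This is obvious if $|s|\le1$. In general $q^if=p(S)^if$, where $S$ is the
compression to $\Pi_{4n}$ of multiplication by $s$. By (II), $S$ is symmetric
with spectrum in $[-1,1]$, so $\|p(S)\|\le1$.

\smallskip\noindent
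\emph{Step 2: The commutator.}
For a sequence $b=(b_j)$ let $T_b$ be the operator on $\bigcup_N\Pi_N$ that
multiplies $\CV_j$ by $b_j$. Its $r$-fold commutator with $q$ is
\begin{equation}\label{def-D}
D_b:=[q,[q,\dots[q,T_b]\dots]]=\sum_{i=0}^r(-1)^i\binom ri q^{r-i}\,T_b\,q^i .
\end{equation}
If $b_j$ is a polynomial of degree $<k$ in $\lambda_j$, then by (I) $T_b$ is a
differential operator of order at most $2k-2=r-1$. Each commutator with a
smooth function lowers the order by one, and operators of order zero commute
with $q$. Therefore
\begin{equation}\label{vanish}
D_b=0\qquad\text{whenever $b_j$ is a polynomial of degree $<k$ in $\lambda_j$.}
\end{equation}

\smallskip\noindent
\emph{Step 3: Taylor's formula on blocks.}
Let $a_j:=\ha(j/n)$. We estimate $D_a$ on $\Pi_{3n}$. We have $a_j=F(v_j)$ with
$F$ satisfying \eqref{est-F}: in the quadratic case take $v_j:=\lambda_j/n^2$
and use Lemma~\ref{lem:F}, and in the linear case take $v_j:=\lambda_j/n$ and
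$F:=\ha$. In both cases $|v_i-v_j|\le9|i-j|/n$ for $0\le i,j\le4n$.

Write $f\in\Pi_{3n}$ as $\sum_\nu f_\nu$, over $0\le\nu\le3n/M$, where $f_\nu$
collects the components of $f$ in the spaces $\CV_j$ with
$\nu M\le j<(\nu+1)M$. Let
\[
J_\nu:=\{j:\ 0\le j\le4n,\ (\nu-1)M\le j<(\nu+2)M\}.
\]
By \eqref{band}, the functions $q^if_\nu$ with $i\le r$, and $D_af_\nu$, lie in
$\bigoplus_{j\in J_\nu}\CV_j$. Let $Q$ be the Taylor polynomial of $F$ of degree
$k-1$ at $v_{\nu M}$, and put $b_j:=F(v_j)-Q(v_j)$. For $j\in J_\nu$ we have
$|v_j-v_{\nu M}|\le18M/n\le108\pi k/t$, so by \eqref{est-F}
\[
|b_j|\le\eta:=2\gamma\Big(\frac{3456\pi\,kA(k)}{t}\Big)^k,\qquad j\in J_\nu .
\]
Now $D_a=D_b$ by \eqref{vanish}. Applying \eqref{contr} to each term of
\eqref{def-D}, which is allowed because $3n+rm\le4n$, we get
$\|D_af_\nu\|\le2^r\eta\|f_\nu\|$. Each $j$ belongs to at most three of the sets
$J_\nu$. Hence
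\begin{equation}\label{norm}
\|D_af\|^2\le3\sum_\nu\|D_af_\nu\|^2\le3\,(2^r\eta)^2\|f\|^2,\qquad f\in\Pi_{3n}.
\end{equation}

\smallskip\noindent
\emph{Step 4: The pointwise bound.}
By \eqref{def-D}, $D_a$ is the integral operator with kernel
$R(u,v):=(q(u)-q(v))^rL_n(u,v)$. This kernel belongs to
$\Pi_{2n+rm}\subset\Pi_{3n}$ in each variable. The function
$f:=\sum_{j\le3n}P_j(\cdot,y)$ therefore satisfies $D_af=R(\cdot,y)$, and
$\|f\|^2=K_{3n}(y)$. From \eqref{sep} and \eqref{norm} we obtain
\[
2^{-r}|L_n(x,y)|\le|R(x,y)|\le\sqrt{K_{3n}(x)}\,\|D_af\|\le\sqrt3\,2^r\eta\,\CK .
\]
Since $2\sqrt3\cdot4^r\le16^k$ and $16\cdot3456\pi<c_0$, this proves \eqref{key}.
\end{proof}

\begin{remark}
For tensor products of Jacobi polynomials graded by total degree, the
eigenvalues of the sum of the univariate operators are not a function of the
total degree, so this operator does not satisfy (I). This is consistent with
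the counterexamples in \cite[\S10]{IPX}.
\end{remark}

\section{Localized kernels induced by Jacobi polynomials}\label{sec:Jacobi}

Let $p_j$ be the orthonormal polynomials for the weight
$(1-x)^\alpha(1+x)^\beta$ on $[-1,1]$, and let $L_n^{\alpha,\beta}$ be the kernel
\eqref{def-Ln} with $P_j(x,y)=p_j(x)p_j(y)$. The following theorem contains
\cite[Theorem 4.1]{IPX}.

\begin{theorem}\label{thm:Jacobi}
Let $\alpha,\beta>-1$, and let $\ha$ be admissible and satisfy \eqref{cond-A}.
Then for $x,y\in[-1,1]$ and $n\ge1$
\begin{equation}\label{Jacobi-est}
|L_n^{\alpha,\beta}(x,y)|\le
\frac{c\gamma n}{\sqrt{w_{\alpha,\beta}(n;x)w_{\alpha,\beta}(n;y)}}
\exp\Big\{-\frac{c'n\rho(x,y)}{A(n\rho(x,y))}\Big\},
\end{equation}
where $c'>0$ is absolute and $c$ depends only on $\alpha,\beta$.

In particular, for $0<\eps\le1$, every admissible $\ha$ satisfying
\eqref{ipx-cond} obeys \eqref{ipx-est}. For each $\ell\ge0$ there are cutoff
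functions of types $(a)$, $(b)$ and $(c)$ for which \eqref{ipx-est} holds with
$\CL_{\ell,\eps}(n\rho(x,y))$ in place of $[\ln(e+n\rho(x,y))]^{1+\eps}$, the
constant $c$ then depending also on $\ell$.
\end{theorem}

\begin{proof}
Let $\tau:=(\alpha+\beta+1)/2$. By the Jacobi equation \cite[(4.2.1)]{Sz},
\[
\Lambda:=-(1-x^2)\frac{d^2}{dx^2}
+\big(\alpha-\beta+(\alpha+\beta+2)x\big)\frac d{dx}+\tau^2
\]
satisfies $\Lambda p_j=(j+\tau)^2p_j$. So Theorem~\ref{thm:comm} applies with
$s(x)=x$ and $\delta=\rho(x,y)$. Since
$w_{\alpha,\beta}(3n;x)\sim w_{\alpha,\beta}(n;x)$, for \eqref{Jacobi-est} it
remains to recall the classical bound
\begin{equation}\label{Chr-Jacobi}
K_N(x)\le cN/w_{\alpha,\beta}(N;x),\qquad N\ge1.
\end{equation}
By symmetry we may assume $x=\cos\theta$ with $0\le\theta\le\pi/2$. In terms of
orthonormal polynomials, \cite[Theorem 7.32.2]{Sz} says that
$p_j(\cos\theta)^2\le c\big(\theta+\frac1{j+1}\big)^{-2\alpha-1}$, with
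$c=c(\alpha,\beta)$. Let $\sigma:=\max\{0,-2\alpha-1\}<1$. For $j\le N$ it
follows that
\[
p_j(\cos\theta)^2\le c\Big(\frac{N+1}{j+1}\Big)^{\sigma}
\Big(\theta+\frac1{N+1}\Big)^{-2\alpha-1},
\]
and summing over $j$ gives \eqref{Chr-Jacobi}.

Since $k^k\le e^kk!$ and $\|\ha\|_\infty\le2\|\ha'\|_\infty$, condition
\eqref{ipx-cond} implies \eqref{cond-A} with $\gamma=2\tilde c^{\,2}/\eps$ and
$A(t)=(e\tilde c/\eps)[\ln(e+t)]^{1+\eps}$. This gives \eqref{ipx-est}. Finally,
$A=\CL_{\ell,\eps}/\eps$ satisfies the hypothesis of Theorem~\ref{thm:cutoff} by
the integral test, which gives the last assertion.
\end{proof}

In the remaining sections $\ha$ is admissible and satisfies \eqref{cond-A},
and $c$ may depend on the dimension, the weight, $\gamma$ and $A$. The two
choices of $A$ just made turn each theorem into its counterpart in \cite{IPX}.
The last assertion of Theorem~\ref{thm:comm} yields in the same way decay of
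any polynomial order for an arbitrary admissible $\ha$.

\section{Localized kernels on the sphere}\label{sec:sphere}

Let $\CV_j$ be the space of spherical harmonics of degree $j$ on $\SS^d$, and
let $\rho(x,y):=\arccos(x\cdot y)$.

\begin{theorem}
For $x,y\in\SS^d$,
\[
|L_n(x,y)|\le cn^d\exp\Big\{-\frac{c'n\rho(x,y)}{A(n\rho(x,y))}\Big\}.
\]
\end{theorem}

\begin{proof}
The Laplace--Beltrami operator acts on $\CV_j$ as $-j(j+d-1)$, which gives (I)
with $\tau=(d-1)/2$. Take $s(u):=u\cdot y$ and $\delta=\rho(x,y)$. By rotation
invariance, $K_N(x)=\dim\Pi_N/|\SS^d|\le cN^d$.
\end{proof}

\section{Localized kernels on the simplex}\label{sec:simplex}

Write $x_{d+1}:=1-x_1-\dots-x_d$, and let
$T^d:=\{x\in\RR^d:x_1,\dots,x_{d+1}\ge0\}$. Let $\CV_j$ be the space of
orthogonal polynomials of degree $j$ for the weight
$\prod_{i=1}^{d+1}x_i^{\kappa_i-1/2}$, where $\kappa_i\ge0$. Put
$|\kappa|:=\sum_i\kappa_i$ and
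\[
\rho(x,y):=\arccos\sum_{i=1}^{d+1}\sqrt{x_iy_i},\qquad
W(n;x):=\prod_{i=1}^{d+1}(x_i+n^{-2})^{\kappa_i}.
\]

\begin{theorem}\label{thm:simplex}
For $x,y\in T^d$,
\begin{equation}\label{simplex-est}
|L_n(x,y)|\le\frac{cn^d}{\sqrt{W(n;x)W(n;y)}}
\exp\Big\{-\frac{c'n\rho(x,y)}{A(n\rho(x,y))}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{Chr-simplex}
K_N(x)\le cN^d/W(N;x).
\end{equation}
After permuting $x_1,\dots,x_{d+1}$ we may assume $x_{d+1}\ge1/(d+1)$. The
substitution $u_i=t_i\prod_{l<i}(1-t_l)$, $t\in[0,1]^d$, turns the measure into
$\prod_{i\le d}t_i^{\kappa_i-1/2}(1-t_i)^{\beta_i}dt_i$ with $\beta_i\ge-1/2$. It
turns $f\in\Pi_N$ into a polynomial of degree $\le N$ in each $t_i$. The point
corresponding to $x$ has $t_i\ge x_i$ and $1-t_i\ge1/(d+1)$. Applying
\eqref{Chr-Jacobi} in each variable gives \eqref{Chr-simplex}.

There is a second order operator acting on $\CV_j$ as
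$-j(j+|\kappa|+\frac{d-1}2)$ \cite[\S5.3]{DX}, so (I) holds. Write
$\rho=\rho(x,y)$. Since $\sum_i(\sqrt{x_i}-\sqrt{y_i})^2=4\sin^2(\rho/2)$, for
some $i\le d+1$ the function $s(u):=2u_i-1$ satisfies
\[
|\arccos s(x)-\arccos s(y)|\ge2|\sqrt{x_i}-\sqrt{y_i}|\ge\rho/\sqrt{d+1}.
\]
Theorem~\ref{thm:comm} now gives \eqref{simplex-est} with $c'/\sqrt{d+1}$ in place
of $c'$.

To make the constant absolute, as it is in \cite{IPX}, we use an addition
formula; this is the only place where one is needed. Let $p_j$ be the
orthonormal Jacobi polynomials with parameters $\alpha:=|\kappa|+d/2-1$ and
$\beta:=-1/2$. By \cite{X98}, there are a constant $c_*>0$ and a probability
measure $\nu$ on $[-1,1]^{d+1}$, depending only on $\kappa$ and $d$, such that
\begin{equation}\label{addition}
P_j(x,y)=c_*\int p_j(1)p_j(\cos\theta)\,d\nu(t),\qquad
\theta:=2\arccos\Big|\sum_{i=1}^{d+1}\sqrt{x_iy_i}\,t_i\Big|\ge\rho .
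\end{equation}
Fix an integer $l>\alpha+1$. Apply Theorem~\ref{thm:comm} to
$L_n^{\alpha,\beta}(\cos\theta,1)$ in its exponential form with $\delta=\rho$, and
in its polynomial form with $\delta=\theta$ and $k=4l$. Taking the geometric mean
and using \eqref{Chr-Jacobi}, we get
\begin{equation}\label{endpoint}
|L_n^{\alpha,\beta}(\cos\theta,1)|\le cn^{2\alpha+2}(1+n\theta)^{-2l}
\exp\{-c'n\rho/A(n\rho)\}.
\end{equation}
Since $\sum_{m=1}^n(1-\cos m\theta)\sim n\min\{1,n^2\theta^2\}$ on $[0,\pi]$, the
polynomial
\[
B(\cos\theta):=n^{2\alpha+2}
\Big(\frac1{n^3}\sum_{m=1}^n\frac{1-\cos m\theta}{1-\cos\theta}\Big)^l
\]
is comparable to $n^{2\alpha+2}(1+n\theta)^{-2l}$. In particular, its integral
against the Jacobi weight is at most $c$. As $|p_j|\le p_j(1)$ on $[-1,1]$
\cite[Theorem 7.32.1]{Sz}, it follows that $B=\sum_{j\le ln}b_jp_j(1)p_j$ with
$|b_j|\le c$. By \eqref{addition} and \eqref{trivial},
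\[
c_*\int B(\cos\theta)\,d\nu=\sum_{j\le ln}b_jP_j(x,y)\le c\sqrt{K_{ln}(x)K_{ln}(y)}.
\]
Integrating \eqref{endpoint} against $c_*\nu$ and using \eqref{Chr-simplex}, we
obtain \eqref{simplex-est}.
\end{proof}

\section{Localized kernels on the ball}\label{sec:ball}

Let $\CV_j$ be the space of orthogonal polynomials of degree $j$ on the unit
ball $B^d$ for the weight $(1-\|x\|_2^2)^{\kappa-1/2}$, where $\kappa\ge0$. Lift
$x\in B^d$ to $\bar x:=(x,\sqrt{1-\|x\|_2^2})\in\SS^d$, and put
\[
\rho(x,y):=\arccos(\bar x\cdot\bar y),\qquad
W(n;x):=\big(\sqrt{1-\|x\|_2^2}+n^{-1}\big)^{2\kappa}.
\]

\begin{theorem}
With these $\rho$ and $W$, estimate \eqref{simplex-est} holds for $x,y\in B^d$.
\end{theorem}

\begin{proof}
There is a second order operator acting on $\CV_j$ as $-j(j+2\kappa+d-1)$
\cite[\S5.2]{DX}, so (I) holds. Take a great circle through $\bar x$ and $\bar y$.
If it lies in the equator, put $z:=x$. Otherwise let $\pm(z,0)$ be the points
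where it meets the equator; then $\arccos(u\cdot z)$ is arc length along its
upper half. In both cases $s(u):=u\cdot z$ satisfies (II) and
$|\arccos s(x)-\arccos s(y)|=\rho(x,y)$ (compare \cite{BLW}).

It remains to bound $K_N$. Each $f\in\Pi_N$ is an orthogonal sum of functions
$u^\sigma g_\sigma(u_1^2,\dots,u_d^2)$, $\sigma\in\{0,1\}^d$, with
$\deg g_\sigma\le N$. The norm of such a term equals the norm of $g_\sigma$ on
$T^d$ for the parameters $(\sigma_1,\dots,\sigma_d,\kappa)$. Hence, by
\eqref{Chr-simplex},
\[
K_N(x)\le\frac{cN^d}{(1-\|x\|_2^2+N^{-2})^{\kappa}}
\sum_\sigma\prod_{i=1}^d\Big(\frac{x_i^2}{x_i^2+N^{-2}}\Big)^{\sigma_i}
\le\frac{cN^d}{W(N;x)}.\qedhere
\]
\end{proof}

\section{Localized kernels induced by Hermite and Laguerre functions}
\label{sec:HL}

We treat the two systems together. In the Hermite case let $E:=\RR^d$, $b:=1$
and $\alpha_i:=-1/2$. In the Laguerre case let $E:=[0,\infty)^d$, $b:=2$ and
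$\alpha_i\ge-1/2$. The measure is $\prod_i|x_i|^{2\alpha_i+1}dx$, and $\Pi_N$
consists of $e^{-\|x\|_2^2/2}$ times the polynomials of degree $\le N$ in
$x_1^b,\dots,x_d^b$. Thus $\CV_j$ is spanned by the products of total degree $j$
of the orthonormal Hermite functions $h_m$, or of the orthonormal Laguerre
functions $\CF_m^{\alpha_i}(t)=c_me^{-t^2/2}L_m^{\alpha_i}(t^2)$. Put
$W(n;x):=\prod_i(|x_i|+n^{-1/2})^{2\alpha_i+1}$, which is $1$ in the Hermite case.

\begin{theorem}
For $x,y\in E$,
\begin{equation}\label{HL-est}
|L_n(x,y)|\le\frac{cn^{d/2}}{\sqrt{W(n;x)W(n;y)}}
\exp\Big\{-\frac{c'n^{1/2}\|x-y\|_\infty}{A(n^{1/2}\|x-y\|_\infty)}\Big\}.
\end{equation}
If $X:=\max\{\|x\|_\infty,\|y\|_\infty\}$ satisfies $X^2\ge4(b+1)n$, then also
$|L_n(x,y)|\le ce^{-X^2/30}$.
\end{theorem}

\begin{proof}
On the diagonal, the formulas of Mehler \cite[Lemma 1.1.1]{Th} and
Hille--Hardy \cite[(5.1.15)]{Sz} read, with $z:=2rt^2/(1-r^2)$,
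\[
\sum_mr^mh_m(t)^2=\frac{e^{-\frac{1-r}{1+r}t^2}}{\sqrt{\pi(1-r^2)}},\qquad
\sum_mr^{2m}\CF_m^\alpha(t)^2
=\frac{2^{\alpha+1}I_\alpha(z)\,e^{-\frac{1+r^2}{1-r^2}t^2}}{(1-r^2)^{\alpha+1}z^\alpha}.
\]
Since $z^{-\alpha}I_\alpha(z)\le c(1+z)^{-\alpha-1/2}e^z$, for $1/2\le r<1$ we get
\[
K_N(x)\le c\,r^{-bN}(1-r)^{-d/2}\,e^{-\frac{1-r}{1+r}\|x\|_2^2}
\prod_{i=1}^d(1-r+x_i^2)^{-\alpha_i-1/2}.
\]
The choices $r=1-1/(2n)$ and $r=1/2$ give, respectively,
\begin{equation}\label{Chr-HL}
K_{3n}(x)\le\frac{cn^{d/2}}{W(n;x)},\qquad
K_{2n}(x)\le ce^{-\|x\|_\infty^2/10}\ \text{ if }\ \|x\|_\infty^2\ge4(b+1)n.
\end{equation}

Suppose $X^2\ge4(b+1)n$. Then $n$, and the values of $W^{\pm1}$ at $x$ and $y$,
are bounded by a constant times a fixed power of $X$. So \eqref{trivial} and
\eqref{Chr-HL} give $|L_n(x,y)|\le ce^{-X^2/30}$. This implies \eqref{HL-est},
because $n^{1/2}\|x-y\|_\infty\le X^2$.

Now suppose $X^2<4(b+1)n$, so that $X<R:=5\sqrt n$. The operator
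\[
H:=-\Delta-\sum_{i=1}^d\frac{2\alpha_i+1}{u_i}\,\partial_i+\|u\|_2^2
\]
acts on $\CV_j$ as $2bj+\omega$, where $\omega:=2\sum_i\alpha_i+2d$. Hence (I)
holds with $\lambda_j=j$. We may assume $9n\ge\omega$, since otherwise
$n^{1/2}\|x-y\|_\infty\le c$ and \eqref{trivial} suffices. Integration by parts
then gives
\[
\int_E\|u\|_2^2f(u)^2\,d\mu(u)\le\langle Hf,f\rangle\le R^2\|f\|^2,
\qquad f\in\Pi_{4n}.
\]
Choose $i$ with $|x_i-y_i|=\|x-y\|_\infty$. By the last inequality, (II) holds
for $s(u):=u_i/R$ in the Hermite case and for $s(u):=1-2u_i^2/R^2$ in the
Laguerre case, where $\arccos s(u)=2\arcsin(u_i/R)$ for $u_i\le R$. In both cases
we may take $\delta=\|x-y\|_\infty/R$, and \eqref{HL-est} follows from
Theorem~\ref{thm:comm} and \eqref{Chr-HL}.
\end{proof}

\end{document}
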